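\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\title[Unimodal and bimodal singularities]{Right unimodal and bimodal singularities in positive characteristic: a shorter proof and corrected lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify isolated hypersurface singularities of right modality at most two in every positive characteristic, with normal forms. Nguyen's determinator of 152 statements is replaced by a table with six rows, and no adjacency diagram is needed. Lower bounds come from one inequality between the Milnor number and the codimension. Upper bounds come from semicontinuity and a few lemmas on one-parameter deformations. The resulting lists correct those of Nguyen.
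\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of characteristic $p>0$. We determine the isolated singularities in $K[[x_1,\dots,x_n]]$ whose right modality is one or two. The complex case is due to Arnol'd \cite{Arn76}. In positive characteristic, Greuel and Nguyen \cite{GN} treated the simple singularities, and Nguyen \cite{Ng15} gave lists of the unimodal and bimodal ones. His argument rests on 152 statements and fifteen adjacency diagrams, with sample cases worked out. We know of no other proof.

The classification in \cite{Ng15} (we refer to the arXiv text) is false as printed, so what we prove is its corrected form. Here are some of the discrepancies.
\begin{itemize}
\item For $p\ge5$ the germ $x^4+x^2y^2+y^{p+1}$ is bimodal but is not listed.
\item For $p\ge13$ the listed germ $(x^2+y^3)^2+xy^{(p-3)/2}$ has modality at least three.
\item For $p=2$ the listed types $D_6,E_7,E_8$ have modality at least three.
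\item For $p=5$ the germ $E_6$ deforms to $x^2+y^6+by^5$. It is unimodal but is not listed.
\end{itemize}
Further changes occur for $p\le17$, including new series for $p=11$ and $p=13$. For $p\ge17$ our unimodal types agree with Nguyen's. The corrected theorem, stated in Section~\ref{s3}, covers all $p$ and $n$. We neither use nor reprove the adjacency theorem of \cite{Ng15}.

Two observations shorten the proof. First, every orbit has codimension $\mu-1$ in $\m^2$, so a lower bound for the modality is a count of monomials. Second, an upper bound does not require all deformations of a germ. It suffices to exclude a few families, and the Milnor number excludes most of them. Section~\ref{s4} sorts germs into types, and Section~\ref{s5} computes their modality.

The names, most normal forms and the use of Newton's ruler are Arnol'd's. Several deformations used below are classical over $\mathbb C$; see \cite{Arn76,Bri}. The univariate case is in \cite{Ng14}. The separability behind Lemma~\ref{orbit} is due to Svoray \cite{Sv}; we include a proof by Tougeron's implicit function trick. Svoray also proves that right and proper modality coincide, which we do not need. Lemma~\ref{rho} uses Frobenius roots \cite{BMS} and the Witt carry familiar from \cite{KTY}. The rescaling in Lemma~\ref{cusp} is in the spirit of Langton \cite{Lan}.

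\section{Modality}
\subsection{Right modality}
Let $\RR$ be the automorphism group of $R=K[[x_1,\dots,x_n]]$, let $j(f)$ be the Jacobian ideal, and let $\mu(f)=\dim R/j(f)$. All germs lie in $\m^2$. An isolated germ is $2\mu$-determined \cite{BGM}, so closures and codimensions are taken in a high jet space of $\m^2$.

The \emph{modality} of $f$ is the largest codimension of a general orbit in an irreducible closed invariant set containing $f$. This restates the definition in \cite{GN}. It is at most $r$ if the germs near $f$ are equivalent to members of finitely many families with at most $r$ parameters. We use the splitting lemma \cite{GN,Gre}: $f$ is equivalent to the sum of a nondegenerate quadratic form and a germ in $\operatorname{corank}(f)$ other variables. That germ is unique up to equivalence and has the same modality as $f$.

\begin{lemma}\label{orbit}
The orbit of an isolated germ $f$ has codimension $\mu(f)-1$ in $\m^2$.
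\end{lemma}
\begin{proof}
The partials form a regular sequence, so $\dim\m^2/\m j(f)=\mu-1$. It remains to show that the stabilizer of the $k$-jet is smooth when $\m^{k+1}\subset j(f)^2$. A tangent vector to it is a vector field $\xi$ with $\xi f\in\m^{k+1}$. All syzygies of the partials are Koszul, so $\xi=B\nabla f$ for a matrix $B$ over $R$. Write $f(x+v)=f+v^T\nabla f+v^TQ(x,v)v$ and solve
\[X+X^TQ(x,X\nabla f)X=tB\]
by iteration in $t$. Then $f(x+X\nabla f)=f+t\,\xi f$. Thus every tangent vector to the stabilizer extends to a formal curve in it.
\end{proof}

\begin{lemma}\label{low}
Let $Y\subset\m^2$ be a linear subspace on which $\mu\ge m$. Suppose that $\dim\m^2/(Y+\m j(g))\le c$ for some $g\in Y$. Then every isolated germ in $\overline{\RR Y}$ has modality at least $m-1-c$.
\end{lemma}
\begin{proof}
The differential of $\RR\times Y\to\m^2$ at $(1,g)$ shows that $\overline{\RR Y}$ has codimension at most $c$. Apply Lemma~\ref{orbit}.
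\end{proof}

We write $\pp=\{g^p:g\in\m\}$. This space is $\RR$-invariant, and adding an element of it does not change $j(f)$.

\subsection{Weights}
Given positive weights $w_i$, let $O(d)$ be the ideal of terms of weight at least $d$, and put $\mu_0=\prod(d/w_i-1)$. The weight $d$ part $f_0$ of $f\in O(d)$ is its \emph{principal part}. We use three standard facts.
\begin{enumerate}
\item[(W1)] If $f\in O(d)$, then $\mu(f)\ge\mu_0$, with equality exactly when $f_0$ is isolated.
\item[(W2)] An isolated critical point of a polynomial of weighted degree at most $d$ has $\mu\le\mu_0$.
\item[(W3)] If $\xi$ is a vector field of degree $e>0$, the substitution $\mathrm{id}-\xi$ subtracts $\xi f_0$ from $f$ and otherwise changes only terms of weight greater than $d+e$.
\end{enumerate}
The first two reduce to the homogeneous case on substituting $x_i^{w_i}$ for $x_i$ in the partials, with integer weights.

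A germ is \emph{$F$-pure} if $f^{p-1}\notin(x_1^p,\dots,x_n^p)$; see \cite{Fed}. This condition is open. It holds if some principal part is $xy$ or $xyz$, and it fails on $O(d)+\pp$ if $d>\sum w_i$.

\subsection{Deformations}
Let $\OO=K[[\eps]]$, which we replace freely by finite extensions, and let $L$ be an algebraic closure of its fraction field. Elements of $\OO$ are \emph{integral}, and its nonunits are \emph{small}. If $f\in\overline{\RR Y}$, there is $F\in\OO[[x_1,\dots,x_n]]$ with special fibre $f$ whose generic fibre $F_\eta$ is equivalent over $L$ to a general member of $Y$. Then $\mu(F_\eta)\le\mu(f)$. Flag varieties are complete, so an integral linear change turns any flag of linear forms over $L$ into the coordinate flag.

\section{Right unimodal and bimodal singularities}\label{s3}
For $p>2$ we write germs of corank at most three in $x,y,z$, adding or removing squares. Put
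\[\begin{array}{lll}
\varphi_E=\varphi_J=z^2+x^3,&\varphi_Z=z^2+x^3y,&\varphi_W=z^2+x^4,\\
\varphi_Q=x^3+yz^2,&\varphi_S=x^2z+yz^2,&\varphi_U=x^2z+z^3.
\end{array}\]

\begin{theorem}\label{main}
Let $p>2$. An isolated singularity has right modality at most two if and only if, up to squares of further variables, it is right equivalent to a germ in Tables 1--4. Its modality is the one shown. The parameters take all values for which $\mu$ is as stated.
\end{theorem}

\begin{center}
\textsc{Table 1.} The terms $b_iy^{ip}$ and $bz^p$ occur only when their exponent\\ is less than $k+1$, $k-1$ or $t$ respectively.\\[3pt]
\begin{tabular}{|l|l|l|c|c|}\hline
Type&Normal form&Conditions&$\mu$&Modality\\\hline
$A_k$&$z^2+x^2+y^{k+1}+b_1y^p+b_2y^{2p}$&$p\nmid k+1$, $k<3p$&$k$&$\lfloor k/p\rfloor$\\
$D_k$&$z^2+x^2y+y^{k-1}+b_1y^p+b_2y^{2p}$&$p\nmid k-1$, $4\le k<3p$&$k$&$\lfloor k/p\rfloor$\\
$E_6,E_7$&$\varphi_E+y^4$, $\varphi_E+xy^3$&$p\ge5$&$6,7$&$\lfloor\mu/p\rfloor$\\
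$E_8$&$\varphi_E+y^5$&$p\ge7$&$8$&$\lfloor8/p\rfloor$\\
$T_{r,s,t}$&$x^r+y^s+z^t+axyz+bz^p$&$p\ge5$, $\frac1r+\frac1s+\frac1t\le1$,&$r+s+t-1$&$\lceil t/p\rceil$\\
&&$r\le s\le t<2p$, $s<p\ne t$&&\\\hline
\end{tabular}
\end{center}

\begin{center}
\textsc{Table 2.} Here $\mu$ is the index. A star means that $by^p$ is added.\\[3pt]
\begin{tabular}{|l|l|l|l||l|l|l|l|}\hline
Type&$f-\varphi$&Unimodal&Bimodal&Type&$f-\varphi$&Unimodal&Bimodal\\\hline
$E_{12}$&$y^7+axy^5$&$p\ge11$&$p=5^*$&$W_{13}$&$xy^4+ay^6$&$p\ge13$&$p=7,11$\\
$E_{13}$&$xy^5+ay^8$&$p\ge11$&$p=7^*$&$Q_{10}$&$y^4+axy^3$&$p\ge7$&$p=5$\\
$E_{14}$&$y^8+axy^6$&$p\ge11$&$p=7^*$&$Q_{11}$&$xy^3+ay^5$&$p\ge7$&$p=5$\\
$Z_{11}$&$y^5+axy^4$&$p\ge7$&--&$Q_{12}$&$y^5+axy^4$&$p\ge11$&$p=7$\\
$Z_{12}$&$xy^4+ay^6$&$p\ge13$&$p=5^*,7$&$S_{11}$&$y^4+ay^3z$&$p\ge7$&$p=5$\\
$Z_{13}$&$y^6+axy^5$&$p\ge13$&$p=5^*,7,11$&$S_{12}$&$xy^3+ay^5$&$7\le p\ne13$&$p=5$\\
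$W_{12}$&$y^5+ax^2y^3$&$p\ge7$&--&$U_{12}$&$y^4+ax^2y^2$&$p\ge7$&$p=5$\\\hline
\end{tabular}
\end{center}

\begin{center}
\textsc{Table 3.} Bimodal germs, with $\ba=a_0+a_1y$.\\[3pt]
\begin{tabular}{|l|l|c|l||l|l|c|l|}\hline
Type&$f-\varphi$&$\mu$&Conditions&Type&$f-\varphi$&$\mu$&Conditions\\\hline
$J_{3,0}$&$bx^2y^3+y^9+cxy^7$&16&$p\ge11$&$Z_{18}$&$xy^6+\ba y^9$&18&$11\le p\ne17$\\
$Z_{1,0}$&$bx^2y^3+y^7+cxy^6$&15&$p\ge11$&$Z_{19}$&$y^9+\ba xy^7$&19&$11\le p\ne17$\\
$W_{1,0}$&$y^6+\ba x^2y^3$&15&$p\ge7$&$W_{17}$&$xy^5+\ba y^7$&17&$11\le p\ne13$\\
$Q_{2,0}$&$xy^4+\ba x^2y^2$&14&$p\ge7$&$W_{18}$&$y^7+\ba x^2y^4$&18&$11\le p\ne13$\\
$S_{1,0}$&$y^5+\ba y^3z$&14&$p\ge7$&$Q_{16}$&$y^7+\ba xy^5$&16&$p\ge11$\\
$U_{1,0}$&$y^3z+\ba xy^3$&14&$p\ge7$&$Q_{17}$&$xy^5+\ba y^8$&17&$p\ge11$\\
$E_{18}$&$y^{10}+\ba xy^7$&18&$p\ge11$&$Q_{18}$&$y^8+\ba xy^6$&18&$p\ge11$\\
$E_{19}$&$xy^7+\ba y^{11}$&19&$p\ge13$&$S_{16}$&$xy^4+\ba y^6$&16&$13\le p\ne17$\\
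$E_{20}$&$y^{11}+\ba xy^8$&20&$p\ge13$&$S_{17}$&$y^6+\ba y^4z$&17&$13\le p\ne17$\\
$Z_{17}$&$y^8+\ba xy^6$&17&$p\ge11$&$U_{16}$&$y^5+\ba x^2y^2$&16&$p\ge11$\\\hline
\end{tabular}
\end{center}

In Table 4 the critical locus of $f_0$ is a monomial curve $C$. Let $m_k$ be a monomial of weight $k$ that does not vanish on $C$, and put $\delta=2(d-w_x-w_y-w_z)\in\{1,2\}$. The normal form is
\[f_0+a_0m_h+a_1m_{h+\delta},\qquad a_0\ne0,\quad h=d+q,\quad q\ge1,\quad\mu=\mu_0+q.\]
We call the three groups of series \emph{linear}, \emph{cuspidal} and \emph{wild}.

\begin{center}
\textsc{Table 4.} Bimodal series.\\[3pt]
\begin{tabular}{|l|l|l|c|l|}\hline
Type&$f_0$&$w_x,w_y,w_z;\ d$&$\mu_0$&Conditions\\\hline
$J_{3,q}$&$\varphi_E+x^2y^3$&$3,1,9/2;\ 9$&16&$h<p$\\
$Z_{1,q}$&$\varphi_Z+x^2y^3$&$2,1,7/2;\ 7$&15&$h<p$\\
$W_{1,q}$&$\varphi_W+x^2y^3$&$3/2,1,3;\ 6$&15&$h<p$\\
$Q_{2,q}$&$\varphi_Q+x^2y^2$&$2,1,5/2;\ 6$&14&$h<p$\\
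$S_{1,q}$&$\varphi_S+x^2y^2$&$3/2,1,2;\ 5$&14&$h<p$\\\hline
$W^\sharp_{1,q}$&$z^2+(x^2-y^3)^2$&$3,2,6;\ 12$&15&$h<p$; or $p=7$, $h=13$; or $p=11$, $h\le20$\\
$S^\sharp_{1,q}$&$z(x^2-y^3+yz)$&$3,2,4;\ 10$&14&$h<p$; or $p=7$, $h\le13$\\
$U_{1,q}$&$z(x^2-y^3+z^2)$&$3,2,3;\ 9$&14&$h<p$; or $p=7$, $h\le13$\\\hline
$Z_{12,q}$&$\varphi_Z-3xy^4$&$3,2,11/2;\ 11$&12&$p=11$, $h<22$\\
$S_{12,q}$&$\varphi_S+xy^3$&$4,3,5;\ 13$&12&$p=13$, $h<26$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{two}
Let $p=2$. Up to summands $x_ix_j$ in further variables, the unimodal germs are $bx^2+x^3$, and the bimodal germs are $b_1x^2+b_2x^4+x^5$ and $b_1x^2+b_2y^2+x^3+y^3$.
\end{theorem}

\begin{corollary}
A germ of modality at most two has $\mu\le4p-4$. This is sharp for every $p$.
\end{corollary}
The bound is read off from the lists. It is attained by $D_4$ for $p=2$, by $D_8$ for $p=3$, and by $T_{p-1,p-1,2p-1}$ for $p\ge5$.

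\section{Singularity determinator}\label{s4}
In this section $p>2$ and $f$ is isolated.

\subsection{The first jets}
A germ of corank at most one is equivalent to $z^2+x^2+\alpha(y)$. If the corank is two and the cubic part has a simple factor, removing the higher terms divisible by $x$ gives $z^2+x^2y+\alpha(y)$. These are the types $A$ and $D$. The least exponent of $\alpha$ prime to $p$ is $k+1$ or $k-1$ respectively, where $k=\mu$.

Now let $p\ge5$. The classification of binary quartics and plane cubics leaves the following cases in corank two and three.
\begin{itemize}
\item A reduced quartic or a smooth cubic gives $T_{2,4,4}$ or $T_{3,3,3}$.
\item A quartic whose highest root multiplicity is two, or a nodal cubic, gives a \emph{hyperbolic} germ, described below.
\item A zero quartic gives class $N$, and a nonreduced or zero cubic gives class $V$.
\item Otherwise $f$ begins with one of the six forms $\varphi$.
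\end{itemize}

\subsection{The six rows}
The weights that make $\varphi$ homogeneous of weight $d$ depend on one parameter, $w_y/d$. Each entry of Table 5, which we call a \emph{step}, fixes this parameter by also having weight $d$.

\begin{center}
\textsc{Table 5.}\\[3pt]
\begin{tabular}{|c|c|l|c|c|}\hline
Row&$c_0$&Steps&End&$\mu_0$ at the end\\\hline
$E$&5&$y^4,\ xy^3,\ y^5,\ [xy^4,y^6],\ y^7,\ xy^5,\ y^8,\ [xy^6,y^9],\ y^{10},\ xy^7,\ y^{11}$&$y^{12}$&22\\
$Z$&9&$y^5,\ xy^4,\ y^6,\ [xy^5,y^7],\ y^8,\ xy^6,\ y^9$&$y^{10}$&21\\
$W$&10&$y^5,\ xy^4,\ [x^2y^3,y^6],\ xy^5,\ y^7$&$y^8$&21\\
$Q$&8&$y^4,\ xy^3,\ y^5,\ [xy^4,y^6],\ y^7,\ xy^5,\ y^8$&$y^9$&20\\
$S$&9&$y^4,\ xy^3,\ [y^3z,y^5],\ xy^4,\ y^6$&$y^7$&20\\
$U$&10&$y^4,\ [xy^3,y^3z],\ y^5$&$y^6$&20\\\hline
\end{tabular}
\end{center}

At the first step $f\in O(d)$, and $c_0=\dim\m^2/(O(d)+\m j(\varphi))$. Let $w_y/d$ decrease. Modulo $\m j(\varphi)$, the monomials that reach weight $d$ are those listed, in that order. The others are removed by a weighted homogeneous substitution. At each step we discard any $p$-th power from the principal part. If the remainder is equivalent to $\varphi$ we continue, and otherwise $f$ \emph{stops}. So $f$ stops at some step or reaches the end of its row.

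A germ stopping at a single monomial has the principal part of $E_6$, $E_7$, $E_8$, or of a type with one index in Tables 2 and 3. At a bracket the alternatives are as follows.
\begin{itemize}
\item In rows $E,Z,Q$ the principal part is given by a monic cubic in $x$. Distinct roots give $T_{2,3,6}$, $J_{3,0}$, $Z_{1,0}$ or $Q_{2,0}$. A double root gives a hyperbolic germ at the first bracket of row $E$, and a linear series at the others.
\item In rows $W,S$ it is $z^2+(x^2+\alpha y^3)(x^2+\beta y^3)$ or $x^2z+y(z+\alpha y^2)(z+\beta y^2)$. If $\alpha\beta(\alpha-\beta)\ne0$ we get $W_{1,0}$ or $S_{1,0}$. If $\alpha\beta=0$ we get the series $W$ or $S^\sharp$, and if $\alpha=\beta$ the series $W^\sharp$ or $S$.
\item In row $U$ it is $\varphi+y^3\ell(x,z)$. We get the series $U$ if $\ell\mid\varphi$, and $U_{1,0}$ otherwise.
\end{itemize}

Modulo $\pp$, a hyperbolic germ has the form $xyz+O(1)$ for the weights $(\frac13,\frac13,\frac14)$, $(\frac12,\frac14,\frac15)$ or $(\frac12,\frac13,\frac17)$. By (W3) it is equivalent, modulo $\pp$, to
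\begin{equation}\label{T}
xyz+\alpha(x)+\beta(y)+\gamma(z),
\end{equation}
where the orders $r,s,t$ of $\alpha,\beta,\gamma$ are prime to $p$ and $\frac1r+\frac1s+\frac1t<1$. This germ is convenient and Newton nondegenerate, so its Milnor number is its Newton number $r+s+t-1$ by \cite{Kou}.

Comparing $d$ with $\sum w_i$ shows that every $F$-pure germ of corank at most three has type $A$, $D$, $E_6$, $E_7$, $E_8$ or $T$.

\section{Proof of the main results}\label{s5}
\subsection{Normal forms}
\emph{Types $A$ and $D$.} A change of $y$, with a compensating rescaling of $x$ for type $D$, reduces both to one variable. Let $\kappa<3p$ be the least exponent of $\alpha$ prime to $p$, and substitute $y+c_1y^2+c_2y^3+\cdots$. The coefficient of $y^{\kappa+j}$ is a nonzero multiple of $c_j$ plus a polynomial in $c_1,\dots,c_{j-1}$. If $\kappa+j=ip$, there is also the $p$-th power of a polynomial in $c_1,\dots,c_{i-1}$. We have $i-1\le j$ unless $(\kappa,j)=(3p-1,1)$, and in that case we first solve the equation $j=2$ for $c_2$ in terms of $c_1$. Each equation is then nonconstant in its unknown, so all terms beyond $y^\kappa$ can be removed. This also works for $p=2$.

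\emph{Isolated principal parts.} For $E_6,E_7,E_8$, the three types $T$ with $\frac1r+\frac1s+\frac1t=1$, and Tables 2 and 3, the displayed terms of weight greater than $d$ span that part of the Milnor algebra of the principal part. So (W3) gives the normal form. A lower term $by^p$ can occur only in the starred cases and, up to renaming variables, for $T_{2,3,6}$ with $p=5$. Removing a term of weight $d+e$ changes $by^p$ in weight $p(w_y+e)$. In these six cases that exceeds $d+e$ whenever a monomial of weight $w_y+e>w_y$ exists, so the same induction applies.

\emph{Hyperbolic germs with $r\le s<p$ and $t<2p$.} For the weights $(\frac1r,\frac1s,\frac1t)$ the germ is the normal form plus terms of weight greater than $1$. We remove these in order of weight. A pure power is removed by a substitution such as $(z,x)\mapsto(uz,x/u)$, $u=1+cz^j$, which preserves $xyz$. It changes $bz^p$ in order $p(j+1)\ge t+j$, so the equation for $c$ is solvable. A mixed term divisible by $z$ is removed by changing $x$ or $y$. A term $xy\,m(x,y)$ is removed by adding a multiple of $m$ to $z$. This is harmless because $m^p$ is heavier than $xym$, as $(p-1)/s\ge1$.

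\emph{The series.} Let $p\ge7$, with $p>d$ for the linear series, and let $h^*$ be the least multiple of $p$ exceeding $d$. The Hessian of $f_0$ in $x,z$ is nonzero on $C\setminus\{0\}$. By Hensel's lemma, if $f$ has principal part $f_0$, then the curve $f_x=f_z=0$ has a unique branch with the leading terms of $C$. Parametrize it with $y=t^{w_y}$, and let $\bar f(t)$ be the restriction of $f$. Thus $\bar f_0=0$, except in the wild series, where $\bar f_0$ is a nonzero multiple of $t^p$. Put $h=\operatorname{ord}(\bar f-\bar f_0)$.

\begin{lemma}\label{series}
The algebra $M=K[x,y,z]/j(f_0)$ agrees with $K[C]$ in degrees at least $d$. We have $\mu(f)\ge\mu_0+h-d$, with equality exactly when $p\nmid h$. If $h<h^*$, then $f$ has the normal form of Table 4.
\end{lemma}
\begin{proof}
The ring $B=K[x,y,z]/(\partial_xf_0,\partial_zf_0)$ is a graded complete intersection with $\omega_B=B(\delta+w_y)$. The curve $C$ is a reduced component, and $\partial_yf_0$ vanishes on no other. Hence the annihilator of $\partial_yf_0$ is
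\[\mathfrak a=\operatorname{Hom}_B(K[C],B)=\omega_C(-\delta-w_y).\]
Let $\Gamma$ be the semigroup of $C$. Then $\mathfrak a_{e+w_y}$ has dimension one if $e\in\mathbb Z$ and $\delta-e\notin\Gamma$, and is zero otherwise. The Hilbert series of $M$ is
\[\prod_i\frac{1-T^{d-w_i}}{1-T^{w_i}}+T^{d-w_y}H_{\mathfrak a}(T).\]
The product is palindromic of degree $d+\delta$. For $e\ge0$ its coefficient in degree $d+e$ is therefore $1$ if $\delta-e\in\Gamma$, and $0$ otherwise. This proves the first assertion. By (W3), $f\sim f_0+\sum_{k>d}c_km_k$, and the first nonzero term of the sum has weight $h$.

The number $\mu(f)$ is the sum of the orders of $f_y$ on the branches of $f_x=f_z=0$, counted with multiplicity. If all orders were those prescribed by the weight $d-w_y$, the sum would be $\mu_0$. They are so on every branch but ours, where $\bar f'=w_yt^{w_y-1}f_y$. This gives the assertion on $\mu$.

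For each integer $e\ge1$ other than $\delta$, the space $\mathfrak a_{e+w_y}$ supplies a vector field $\xi$ of degree $e$ with $\xi f_0=0$ and $\xi y\ne0$ on $C$. Differentiating $\xi f_0=0$ shows that $\xi$ is tangent to $C$. By (W3), extend $\mathrm{id}+\lambda\xi$ to a substitution $\Phi$ with $\Phi f_0=f_0+\sum c'_km_k$. The series $\overline{\Phi f_0}$ is $\bar f_0$ reparametrized by some $t+O(t^{e+1})$. So all $c'_k$ vanish, except in the wild series, where the first possible term is a multiple of $\lambda^pm_{p(e+1)}$ and $p(e+1)\ge h+e$. Thus $\Phi$ changes $c_{h+e}$ by a polynomial in $\lambda$ whose linear coefficient is a nonzero multiple of $hc_h$, and it leaves earlier coefficients alone. We remove these coefficients in turn.
\end{proof}

\subsection{Lower bounds}\label{lower}
We apply Lemma~\ref{low} throughout.

\emph{Types $A,D,E$.} Take $Y=Kz^2+Kx^2+y^kK[[y]]+\pp$ and $g=z^2+x^2$. Then $c=k-2-\lfloor(k-1)/p\rfloor$, and $\mu\ge k-1$, strictly if $p\mid k$. The modality on $\overline{\RR Y}$ is thus at least $\lfloor k/p\rfloor$. This set contains $A_k$. It also contains $D_k$, $E_6$ (for $k=6$) and $E_7$ (for $k=7$), as the following deformations show:
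\begin{gather*}
x^2(y+\eps^2)+2\eps xy^j+y^{2j},\qquad x^2(y+\eps)+2\sqrt{-1}\,\eps xy^j+y^{2j}(y-\eps),\\
x^3+(y^2+\eps x)^2,\qquad x^3-xy(\eps x-y^2)+\tfrac\eps4(\eps x-y^2)^2.
\end{gather*}
Since $E_8$ deforms to $E_7$, this gives the bounds of Table 1 for these types.

\emph{Type $T$.} Let $Y$ be spanned by $\pp$ and the germs \eqref{T} with orders at least $r,s,t$, and let $g=xyz$. The bound is
\begin{equation}\label{mT}
1+\lfloor r/p\rfloor+\lfloor s/p\rfloor+\lfloor t/p\rfloor.
\end{equation}
For $T_{3,3,3}$ and $T_{2,4,4}$ we have $(\mu,c)=(8,6)$ and $(9,7)$.

\emph{Degenerate jets.} For class $N$, class $V$ and corank at least four, we may take $(m,c)=(16,12)$, $(15,11)$ and $(16,10)$. For $V$ use the weights $(\frac38,\frac14,\frac14)$ and $g=x^2y$. All three have modality at least three.

For $p=3$, a germ of corank two whose cubic part is a cube has $(m,c)=(9,5)$. A germ of corank three deforms to such a germ on adding $\eps\ell^2$, where $\ell$ is a line meeting its cubic in a triple point or contained in it. So only $A$ and $D$ remain for $p=3$.

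\emph{The rows.} At a given step take $Y=O(d)+\pp$ and $g=\varphi$. Then $c$ is at most $c_0$ plus the number of preceding monomials that are not $p$-th powers. If none is a $p$-th power, $\mu_0-1-c$ is Arnol'd's modality: $0$, $1$ or $2$ at the steps, and at least $3$ at the ends. Each preceding $p$-th power adds one. By (W1) we gain one more if no principal part is isolated. Euler's identity shows that this happens at the following steps:
\[\begin{array}{lll}
p=5:\ xy^5\text{ in row }E;&p=7:\ \text{the bracket of row }Z;&p=11:\ xy^4\text{ in row }Z;\\
p=13:\ xy^3\text{ in row }S;&\multicolumn{2}{l}{p=17:\ xy^6\text{ in row }Z\text{ and }xy^4\text{ in row }S.}
\end{array}\]
A bound at one step holds at all later steps.

\emph{The series.} Take $Y=Kf_0+O(h)$ and $g=f_0$. A torus degenerates $f_0$ to $\varphi$ (or fixes it up to scale in the wild case), so the part of weight less than $d$ contributes at most what it does in the row. By Lemma~\ref{series} the rest contributes $h-d$, or $h-d-1$ in the wild series. The modality is therefore at least two, and at least three when $h\ge h^*$.

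\emph{Small primes.} The remaining bounds follow from these deformations.
\begin{enumerate}
\item Let $p=5$. The deformation $x^3+yz^2+w^2+axyw$, with $w=y^2+\eps z$, takes $Q_{10}$ to the step $y^5$ of row $E$. So rows $Q,S,U$ have modality at least two. Replacing $x^4$ by $(x^2+\eps xy)^2$ takes row $W$ to $T_{2,s,t}$ with $s,t\ge6$. Germs at or after the brackets of rows $S$ and $U$ lie in $O(d)$ for the step $y^5$ of row $Q$; in row $U$ choose $\ell=z$. All these have modality at least three.
\item Let $p=7$. For the weights $(2,1,3)$, the germs $Z_{12},Z_{13},W_{13}$ have principal part $z^2+y^4(\alpha x+\beta y^2)$. Replacing $y^4$ by $(y^2+\eps x)^2$ gives $T_{2,3,t}$ with $t\ge8$. The same replacement, for the weights of $Q_{2,q}$, takes germs after the bracket of row $S$ to that series. Finally write $Q_{12}$ as $x^3+yz^2+y^3z+axy^4$ and add $\eps xyz+u\eps^3z^2$. For a suitable unit $u$, the cubic $4u\eps^3(X^3+aX)-(\eps X+1)^2$ has a double root, which again gives $T_{2,3,t}$ with $t\ge8$.
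\item A germ after a bracket deforms into each series of that bracket on replacing $\varphi$ by a rescaled $f_0$. Then $h\ge d+1$, so the modality is at least three if $p\mid d+1$. This applies to $W$ and $Q$ for $p=7$, to $S^\sharp$ for $p=11$, and to $W^\sharp$ for $p=13$. Likewise $E_{19}$ deforms to $J_{3,q}$ with $h\ge11$, since $xy^7$ vanishes on $C$.
\item For $p=11$, adding $\eps x^3y$ takes $W_{13}$ to the step $xy^4$ of row $Z$.
\item Let $p=7$ and consider $U_{16}$. With $\beta^2-3\beta+1=0$ and $\zeta=z-y^2$, put
\[\tilde f=x^3+z^3+2y^3\zeta+(1+\beta y)\zeta^2.\]
Its top part for the weights $(5,3,5)$ is $x^3+z^3+(\beta-2)y^5$. On the curve $x=\tilde f_z=0$ we have $\zeta=-y^3+(\beta+2)y^4+\cdots$ and $\tilde f=(\beta-3)y^7+O(y^9)$. So in suitable coordinates $\tilde f$ lies in the space $Y$ of the second bracket of row $E$, where the modality is at least three. Restriction to the curve shows, since $\beta\ne0,-2$, that $\m^2/(Y+\m j(\tilde f))$ is spanned by
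\[x^2,\ xy,\ xy^2,\ xy^3,\ xyz,\ xz^2,\ y^2,\ y^3,\ y^4,\ y^5,\ \zeta^2,\ y\zeta^2.\]
These have weighted degree at most $15$. Given $f$ of type $U_{16}$ with the above principal part, add the lower terms of $\tilde f$ to $\eps^{-15}f(\eps^5x,\eps^3y,\eps^5z)$. By Hensel's lemma, adding small multiples of the twelve polynomials moves the result into $\RR Y$. Undoing the rescaling gives a deformation of $f$.
\item Let $p=11$ and consider $W^\sharp_{1,9}=g^2+a_0m_{21}+a_1m_{23}$, where $g=x^2-y^3$ and $m_k|_C=t^k$. With $\psi=x^3y-3xy^4$, put
\[F=g^2+\psi+\eps^{9/2}\beta xyg+\eps^9\Bigl(\sum_{k=12}^{20}c_km_k+a_0m_{21}+\eps^2a_1m_{23}\Bigr).\]
This lies in the series $Z_{12,q}$. Since $(g^2+\psi)_x=g(4x+3y)$, we find modulo $\eps^{19/2}$
\[\bar F=-2t^{11}+\eps^9\Bigl(\sum c_kt^k+a_0t^{21}-\frac{\beta^2t^{11}}{4t+3}\Bigr).\]
The coefficient of $t^{21}$ in the bracket is $a_0-\beta^2/3$. By Hensel's lemma we can choose integral $c_k,\beta$ that kill the coefficients of $t^{12},\dots,t^{21}$, so that $h\ge22$. Then $\eps^{12}F(\eps^{-3}x,\eps^{-2}y)$ deforms $W^\sharp_{1,9}$, which therefore has modality at least three.
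\end{enumerate}

This proves all lower bounds in Theorem~\ref{main}. For $p\ge7$ it shows more: every unlisted germ lies in the closure of one of the following families.
\begin{enumerate}
\item[(a)] $A_{3p}$, $T_{2,3,2p+1}$ and $T_{2,p+1,p+1}$, where $\mu\ge2p+3$.
\item[(b)] Corank at least four, class $V$ and class $N$.
\item[(c)] The spaces $O(d)$ at the ends of the rows.
\item[(d)] The series with $h=h^*$.
\item[(e)] For $p=7$, the last brackets of rows $E$ and $Z$. For $p=17$, the steps $xy^6$ of row $Z$ and $xy^4$ of row $S$.
\end{enumerate}
Outside class $V$, all members have $\mu\ge16$.

\subsection{Upper bounds for Table 1}
Germs near $A_k$, $D_k$ or $E_k$ have one of these three types and $\mu\le k$. Their normal forms have at most $\lfloor k/p\rfloor$ parameters. The same comparison of Milnor numbers handles $T_{3,3,3}$, $T_{2,4,4}$ and $T_{2,3,6}$.

For hyperbolic germs we need a finer invariant. Let $u$ be a new variable and $R'=K[[x^p,y^p,z^p,u]]$. Let $I\subset R'$ be the smallest ideal whose extension to $R[[u]]$ contains $(f+u)^{p-1}j(f)$. It is generated by the coefficients of the $(f+u)^{p-1}\partial_if$ in the monomial basis of $R[[u]]$ over $R'$. Hence $\rho(f)=\dim R'/I$ is upper semicontinuous. It is invariant under $\RR$ and under adding $p$-th powers.

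\begin{lemma}\label{rho}
For types $A$ and $D$ we have $\rho\ge\lfloor\kappa/p\rfloor$, where $\kappa$ is the least exponent of $\alpha$ prime to $p$. For type $T$, $\rho$ is at least \eqref{mT}. For a hyperbolic germ, $\rho\le\lceil r/p\rceil\lceil s/p\rceil\lceil t/p\rceil$.
\end{lemma}
\begin{proof}
For the lower bounds put $u=0$ and discard $p$-th powers. If $f\in(x,z)^2+(y^\kappa)$, then $f^{p-1}j(f)\subset(x^p,z^p,y^{\kappa-1})$, which gives the first.

For type $T$ write $f=f_1+\dots+f_4$ as in \eqref{T}. Then
\[f^{p-1}df=d\Delta+\sum f_i^{p-1}df_i,\]
where $\Delta$ is an integer combination of products of $p$ of the $f_i$. Suppose that $(xyz)^i\alpha^j\beta^k\gamma^l$ is such a product and is not in $(x^p,y^p)$. With $e=p-1-i$ we have $j\le e/r$ and $k\le e/s$, so $l\ge1+e/t$. Its order in $z$ is then at least $p-1+t$. Hence $f^{p-1}j(f)\subset(x^p,y^p,z^{p\lceil t/p\rceil})$. Intersecting the three ideals of this kind gives the second bound.

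For the upper bound give $x,y,z,u$ the weights $\frac1r,\frac1s,\frac1t,1$, and let $\alpha_0,\beta_0,\gamma_0$ be the leading terms. Then
\[(f+u)^{p-1}xf_x=(xyz)^p+(xyz)^{p-1}\bigl((r-1)\alpha_0-\beta_0-\gamma_0-u\bigr)+\text{heavier terms}.\]
The displayed terms belong to different basis monomials. So $I$ has elements with leading terms $u$, $y^{p\lceil s/p\rceil}$ and $z^{p\lceil t/p\rceil}$, and by symmetry $x^{p\lceil r/p\rceil}$.
\end{proof}

A hyperbolic germ of Table 1 is $F$-pure and has $\rho\le\lceil t/p\rceil$. Nearby germs are therefore of type $A,D,E_6,E_7,E_8$ or $T$, and have normal forms with at most $\lceil t/p\rceil$ parameters. This finishes Table 1 and the case $p=3$.

\subsection{Lemmas on deformations}
In this subsection $p\ge7$, and $F$ is a deformation of $f$.

\begin{lemma}\label{six}
Let $f$ have corank three, and let $F_\eta\in O(6)$ for the weights $(2,1,3)$ in some coordinates.
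\begin{enumerate}
\item If $f$ is in row $Q$ or $S$, an integral change gives $F=(y+\tau)z^2+2bz+c$, with $\tau$ small and $b,c\in\OO[[x,y]]$. The cubic of $f$ is then singular at $(0:1:0)$.
\item The germ $f$ does not stop at the step $xy^3$ of row $S$.
\item If $f$ is $U_{12}$, then $F_\eta$ is not $T_{2,3,t}$ with $t>6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Make the linear flag integral. The expansion for the weights $(2,1,2)$ is then
\[F=\tau\zeta^2+y\zeta\lambda+F_6+\cdots,\qquad\zeta=z-ey^2,\]
where $e\in L$ and $\lambda$ is linear in $x,z,y^2$. Since $\tau$ is small and $\tau e^2$ is integral, $\tau e$ is small. So the cubic of $f$ is singular at $(0:1:0)$.

In rows $Q,S$ its tangent cone is a double line, so the coefficient of $yz^2$ is a unit. Thus $e$ is a root of a monic integral polynomial, and we may take $e=0$. Substitutions $y\mapsto y+m$ now remove the terms $z^2m$ of weight at least $6$, one weight at a time, starting with the highest power of $z$. This proves (1). At the step $xy^3$ the weight $5$ part is $y(z^2+xy^2)$, whose second factor is irreducible. This proves (2).

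For $U_{12}$ the element $\tau e^2$ is a unit. So $1/e$ is small, and $e\lambda$ is integral by Gauss's lemma. The type of $F_\eta$ is decided by the cubic $\Phi(x)=F_6(x,1,e)-\lambda(x,1,e)^2/4\tau$. But $e^{-3}\Phi(ex)$ reduces to the cubic form of $f$, which has distinct roots.
\end{proof}

\begin{lemma}\label{nine}
Let $G\in\OO[[x,y]]$ have special fibre in row $E$, $Z$ or $W$. If $G_\eta\in(x,y^3)^3$ in some coordinates, then $G\in(x,y^3)^3$ in integral coordinates.
\end{lemma}
\begin{proof}
After an integral linear change, $G\in(x-ey^2,y^3)^3$ with $e\in L$. One of $x^3$, $x^3y$, $x^4$ has a unit coefficient. The part of $G$ containing it, for the weights $(2,1)$, is divisible by $x-ey^2$. So $e$ is integral.
\end{proof}

\begin{lemma}\label{linear}
For $p\ge11$, a listed member $f$ of a linear series is not in the closure of (a)--(e).
\end{lemma}
\begin{proof}
Suppose otherwise. As $\mu(f)\le p+8$, the germ $F_\eta$ is not in (a) or in a wild series. The $3$-jet of $f$ excludes class $V$ and row $U$.

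First let $F=z^2+G(x,y)$. The multiplicity excludes $N$. If $G_\eta$ were in row $W$ with a square as principal part for the weights $(3,2)$, the same would hold for the special fibre, which is false. In all remaining cases $G_\eta\in(x,y^3)^3$, and Lemma~\ref{nine} applies. Put
\[H(\xi,y)=y^{-9}G(y^3\xi,y).\]
The reduction of the cubic $H(\xi,0)$ has no triple root and no multiple root at infinity. So neither has $H(\xi,0)$, and $G_\eta$ lies in a linear series, with invariant $h'\ge p$. Its double root is integral and reduces to a simple root of $H_\xi$. Hensel's lemma gives $\phi\in\OO[[y]]$ with $H_\xi(\phi,y)=0$. The series $\bar G=y^9H(\phi,y)$ is integral and vanishes to order $h'$, while its reduction has order $h<p$. This is impossible.

Now let $f$ have corank three. In all the families still in question, $F_\eta\in O(6)$ for the weights $(2,1,3)$. Write $F$ as in Lemma~\ref{six}(1), and put $G=(y+\tau)c-b^2$, so that
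\[F=(y+\tau)\Bigl(z+\frac b{y+\tau}\Bigr)^2+\frac G{y+\tau}.\]
When $\tau=0$, this construction takes rows $Q,S$ step by step to rows $Z,W$. It takes the series $Q,S,S^\sharp$ to $Z,W,W^\sharp$, with $\bar G=y\bar F$. In particular the special fibre of $G$ lies in the series $Z$ or $W$, with invariant $h+1$. If $\tau=0$, the previous paragraph gives $h'+1\le h+1$, a contradiction.

If $\tau\ne0$, then $F_\eta\sim z^2+G/(y+\tau)$, and the previous paragraph again produces $\bar G$, vanishing to order $h'$ at $0$. The function $H(\xi,-\tau)$ is a constant times a square, and its reduction is quadratic. So its two integral zeros coincide, necessarily at $\phi(-\tau)$. Thus $\bar G(-\tau)=0$, and once more $h'+1\le h+1$.
\end{proof}

\begin{lemma}\label{square}
Let $f$ be in row $Q$, $S$ or $U$, and let $F_\eta\sim z^2+G$ with $G\in\m^4$. Then $f$ is not in row $Q$, and $G\notin\m^5$. Suppose further that $G$ is a square modulo $O(k)$ for the weights $(3,2)$, where $k\ge13$, or modulo $\m^7$, in which case put $k=14$. Then $f$ lies in a cuspidal series with $h\ge k$, or at the end of its row.
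\end{lemma}
\begin{proof}
In integral coordinates $F$ has quadratic part $\tau z^2$, and $z$ divides its cubic part. So the cubic of $f$ is reducible, and the residual conic meets $z=0$ in a double point. Hence
\[F=c+zb+z^2\ell,\]
where $c\in\m^4$ and $b\in\m^2$ lie in $\OO[[x,y]]$, and the quadratic part of $b$ reduces to $x^2$. We have $G=c-vb^2$ with $v(0)=1/4\tau$. So the quartic part of $-4\tau G$ reduces to $x^4$, and $G\notin\m^5$. For the weights $(3,2)$ we may thus take $x=0$ as the tangent of $G$.

Divide $c$ by $b$ and subtract the quotient from $z$. Repeating this makes $c$ linear in $x$ without changing $G$. With $b'=b\sqrt{-v}$ we get $c\equiv(\gamma-b')(\gamma+b')$ modulo $O(k)$ or $\m^7$, for some $\gamma$. Comparing the coefficients of $x^4,x^3y,x^2y^2$, we may assume that $\gamma$ and $b'$ have the same quadratic part. The initial form of $\gamma+b'$ then contains $x^2$, so it cannot divide that of $c$. Hence $c$ lies in $O(k)$ or $\m^7$, and so in $O(k)$ in both cases.

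On the special fibre, $z(b+z\ell)$ is critical along $z=b=0$. If $b$ contains $y^3$ there, $f$ is in a cuspidal series with $h\ge k$. Otherwise $f$ is at the end of its row.
\end{proof}

\begin{lemma}\label{cusp}
Let $p\ne11$, let $f$ lie in a cuspidal series, and let $\mu(F_\eta)\ge16$. Then $F_\eta$ is $F$-pure or lies in a cuspidal series.
\end{lemma}
\begin{proof}
We allow $f$ to be nonisolated. Write $f_0=z(x^2-y^3+z\ell_0)$, where $\ell_0$ is $1$, $y$ or $z$, and use induction in that order. Let $P$ be the group of substitutions that fix the origin and add terms of lower weight to $x$ and $z$. Its Lie algebra acts injectively on $f_0$, since $\partial_xf_0,\partial_zf_0$ form a regular sequence. Choose a graded complement $\Lambda$ to the image among the terms of weight less than $d$. By Hensel's lemma we may assume that the lower terms of $F$ lie in $\Lambda$. If they vanish, $F_\eta$ lies in the same series, by (W1).

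Otherwise choose a small $\sigma$ such that $\sigma^{-d}F(\sigma^3x,\sigma^2y,\sigma^{w_z}z)$ is integral with special fibre $\tilde f\in f_0+\Lambda$, $\tilde f\ne f_0$. Then $\tilde f\notin Pf_0$. By (W2), a curve $\Sigma$ of critical points of $\tilde f$ passes through $0$. Substitutions of lower weight, now including translations, give
\[\tilde f=z(g+z\ell)+c,\qquad g=x^2+a(y),\qquad c=c_0(y)+xc_1(y),\]
where $\ell-\ell_0$ has lower weight and does not involve $x$. Let $\nu<d$ be the weighted degree of $c$.

Every branch of $\Sigma$ at infinity has the leading terms of $C$, so by Hensel's lemma there is just one. On it $x,y$ have poles of orders $3,2$, and $g+z\ell$ has pole order less than $6$. From $\tilde f_x=2xz+c_1=0$ we see that $z$ has pole order at most $\nu-6$. So $\tilde f|_\Sigma$ has pole order $\nu$. Its differential vanishes, so $p\mid\nu$. Hence $c$ is constant or $p=\nu=7$.

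In the latter case $z$ has a simple pole, so $\Sigma$ is rational. Translating $y$, write $y=t^2$ and $z=\theta(t-t_0)$ with $\theta\ne0$. As $xz$ is even in $t$, we have $x=(t+t_0)(t^2+b)$. In $\tilde f_z=0$ the coefficient of $t^5$ gives $t_0=0$, and the odd part then gives $\ell=z$. Thus $a=-y(y+b)^2-3\theta^2y$ and $c_1=-2\theta y(y+b)$. The odd part of $\tilde f_y$ is
\[-\theta t(7y^2+10by+3b^2+3\theta^2)\ne0,\]
a contradiction.

So $\tilde f=z(g+z\ell)$ and $\Sigma=\{z=g=0\}$. If $\Sigma$ is smooth or nodal at the original origin, then $\tilde f$ is $F$-pure, and so is $F_\eta$. If it has a cusp there, an element of $P$ takes $\tilde f$ to $z(x^2-y^3+z\ell)$, and necessarily $\ell\ne\ell_0$. This germ lies in an earlier cuspidal series, and induction applies.
\end{proof}

\subsection{Upper bounds for Tables 2--4}
We first show that a listed germ $f$ has modality at most two. It suffices that all nearby germs be listed.

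For $p=5$ we have $\mu(f)\le13$. The only unlisted germs with $\mu\le13$ are $T_{2,6,6}$ and $W_{13}$. They have $\mu=13$ and a square as quartic part, so $Z_{13}$ does not deform to them.

Let $p\ge7$, and suppose that $F_\eta$ is a general member of one of (a)--(e). The $3$-jet of $f$ excludes class $V$ and corank at least four. So $16\le\mu(F_\eta)\le\mu(f)$. Lemma~\ref{linear} disposes of the linear series, and four cases remain.

\emph{Cuspidal series, $p\ne11$.} Apply Lemma~\ref{cusp}. If $F_\eta$ is $F$-pure, then $\mu(f)\ge2p+3$. This forces $p=7$, $F_\eta=T_{2,8,8}$, and $f$ in the series $S^\sharp$ or $U$. If $F_\eta$ lies in a cuspidal series, compare the values of $\mu_0-d$, which are $3,4,5$ for $W^\sharp,S^\sharp,U$. This forces $f$ into $U$ and $F_\eta$ into $W^\sharp$. In both cases Lemma~\ref{square} gives $h\ge h^*$, a contradiction.

\emph{The series $W^\sharp$ and $Z_{12,q}$, $p=11$.} Here $\mu(f)\le23$, and the multiplicity excludes $N$. The remaining families of corank two lie in $z^2+(x,y^3)^3$. This contradicts Lemma~\ref{nine}, because the principal part of $f$ contains $y^6$ or $xy^4$.

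\emph{The series $S_{12,q}$.} Here $\mu(f)\le24$. The remaining families lie in $O(6)$ for the weights $(2,1,3)$, contrary to Lemma~\ref{six}(2).

\emph{Table 3.} Here $p\ge11$ and $\mu(f)\le20$. Class $N$ is excluded by the multiplicity or by Lemma~\ref{square}. The ends of rows $Q,S,U$ are excluded because $\mu(f)\le18$ in corank three. The other candidates, with lower bounds for their Milnor numbers, are
\[\begin{array}{ll}
p=11:&J_3\ (19),\quad Z_1,Q_2\ (20),\quad S^\sharp\ (16),\quad U\ (17);\\
p=13:&W^\sharp\ (17),\quad S^\sharp\ (18),\quad U\ (19);\\
p=17:&\text{the two families (e), in rows }Z\ (19)\text{ and }S\ (17).
\end{array}\]
Comparing Milnor numbers and leading jets, and using Lemma~\ref{square} for row $Q$, leaves three pairs.
\begin{itemize}
\item $S_{17}\to W^\sharp$ for $p=13$ is excluded by Lemma~\ref{square}.
\item Suppose that $Z_{19}\to J_{3,2}$ for $p=11$. Apply Lemma~\ref{nine}, and let $G_9,G_{10}$ be the first two parts for the weights $(3,1)$, taken at $y=1$. The double root of $G_9$ is a root of $G_{10}$, since $h\ge11$. The cubic $G_{10}$ has a unit as leading coefficient, so this root is integral. But $G_9$ reduces to a nonzero constant.
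\item Suppose that $U_{16}\to S^\sharp$ for $p=11$. In integral coordinates the principal part for $(3,2,4)$ is $x^2(uz+\kappa y^2)+y(\tau z^2+\sigma zy^2+vy^4)$, with $u,v$ units and $\tau,\sigma$ small. For $S^\sharp$ the first bracket must divide the second. But the quadratic has no integral root.
\end{itemize}

Finally, let $f$ be listed as unimodal in Table 2. Then $p\ge7$ and $\mu(f)\le14$, so all nearby germs are listed. We must exclude normal forms with two parameters.

For $p\ge11$, those with $\mu\le14$ are $Z_{12,q}$, for $p=11$, and germs of corank three with $\mu\ge13$. The unimodal germs of corank three in Table 2 have $\mu\le12$. For $p=11$ the unimodal germs with $\mu\ge13$ are $E_{13}$ and $E_{14}$, whose multiplicity excludes $Z_{12,q}$.

For $p=7$ we have $\mu(f)\le12$, and the only candidate is $T_{2,3,8}$, with $\mu=12$. Lemma~\ref{six} excludes it for $S_{12}$ and $U_{12}$. In two variables, lying in $O(6)$ for the weights $(2,1)$ depends only on a tangent line and so is a closed condition. It fails for $W_{12}$. This proves Theorem~\ref{main}.\qed

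\subsection{Characteristic two}
After splitting, $f$ is a germ in $k$ variables whose quadratic part is a square, and $k\equiv n\pmod2$. Such germs have codimension $\binom k2$ and $\mu\ge2^k$. By Lemma~\ref{orbit} the modality is at least two for $k=2$, and at least four for $k\ge3$. For $k=0$ the germ is simple. For $k=1$ the arguments for type $A$ give the normal forms and the modality $\mu/2$.

Let $k=2$, with cubic part $ax^3+bx^2y+cxy^2+dy^3$. The partials begin with $ax^2+cy^2$ and $bx^2+dy^2$. On the locus $ad=bc$, which has codimension two, some combination of them lies in $\m^3$. There $\mu\ge6$, and the modality is at least three.

Off this locus the cubic is reduced, and we take it to be $x^3+y^3$. Terms of degree $4$ are removed because the additive map on pairs of quadratic forms
\[(q_1,q_2)\mapsto x^2q_1+y^2q_2+b_1q_1^2+b_2q_2^2\]
has surjective differential and hence is surjective. Terms of degree $j>4$ are removed by (W3), since the square part changes only in degree $2j-4>j$. Nearby germs are of this type or nondegenerate, so the modality is two. This proves Theorem~\ref{two}.\qed

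\end{document}
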